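\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypothesis}{Hypothesis}
\newtheorem*{results}{Results}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
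\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\lt}{\widetilde\lambda}
\newcommand{\ap}{\fa^{*+}}
\newcommand{\greg}{\widetilde{\fg^*}_{\mathrm{reg}}}
\newcommand{\gereg}{\widetilde{\fg(e)^*}_{\mathrm{reg}}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\me}{\mathrm e}
\newcommand{\hb}{\widehat\beta}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title{A recurrence proof of the character formula\\
for tempered representations\\ of a nonconnected real reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ducloux expressed the tempered characters of a nonconnected real reductive
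group, near each elliptic element, through Fourier transforms of orbit
measures. He derived his formula from the case of regular infinitesimal
character, due to Bouaziz, by adapting the translation functor to nonconnected
groups. We give a shorter derivation. The character to be computed is the
initial term of a sequence whose other terms are limits of regular characters.
A Koszul complex gives a linear recurrence for this sequence, and the recurrence
determines the initial term.
\end{abstract}

\tableofcontents

\section*{Introduction and general notation}
\addcontentsline{toc}{section}{Introduction and general notation}

This paper gives a short proof of Ducloux's character formula
\cite[th.~10.2]{Duc02}, the main result of that article. An English translation
with a few corrections is available \cite{Duc26}. We rely on the following three
bodies of work, each of which is also used there:

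\smallskip
\noindent\quad -- Duflo's representations attached to regular semisimple orbits
\cite{Df82}, and Bouaziz's formula for their characters \cite{Bo87}
(Proposition \ref{bouaziz} below);

\noindent\quad -- the results of Harish-Chandra and Rossmann on measures on
regular semisimple orbits and their limits \cite{Va77,Ro82}
(Proposition \ref{limits});

\noindent\quad -- cohomological induction for connected groups \cite{KV95}
(Proposition \ref{KV}).

\begin{hypothesis}
$G$ is a real Lie group with reductive Lie algebra $\fg$. It is given with a
homomorphism, with finite central kernel and open image, to the real points of a
linear algebraic group defined over $\R$. The centre of $\fg$ consists of
semisimple elements.
\end{hypothesis}

Ducloux attaches a tempered representation $T$ of $G$ to three data: a
semisimple linear form enriched by a chamber, $\lt=(\lambda,\cF)$; a second
chamber $\ap$; and a projective representation $\tau_+$ of the stabilizer $H$ of
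$(\lt,\ap)$. The form $\lambda$ may be singular, and $G$ need not belong to
Harish-Chandra's class. We prove the following (see the index of notation;
Theorem \ref{main} is the full statement).

\begin{results}
For every elliptic $e\in G$ one has, for $X$ in the neighbourhood $\cV_e$ of $0$
in $\fg(e)$,
\[
k_e(X)\,\tr T(e\exp X)=D_e^{-1/2}
\sum_{\substack{g\in G(e)_0\backslash G/H\\ g^{-1}eg\in H}}
c_+(g^{-1}eg)\;\hb_{G(e)_0\cdot(g\lt)[e]}(X).
\]
Moreover $\tr T=\sum_{k=1}^N(-1)^{k-1}a_k\Theta_k$, where the $a_k$ are explicit
finite-dimensional characters of $G$ and each $\Theta_k$ is a limit of
characters of Duflo's representations.
\end{results}

By a separate theorem \cite[th.~9.5]{Duc02}, the representations $T$ whose
parameter $\tau_+$ is ``final'' make up the tempered dual. We neither use nor
reprove that classification, and our proof does not need $\tau_+$ to be final.

We place $\lambda$ in a family $f_{n,t}=\lambda-2in\rho+t\eta$, which is regular
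for $n\ge1$ and small $t>0$. There are corresponding characters $\Theta_{n,t}$
of $G$, and $\Theta_{0,0}=\tr T$. The argument has two steps.

\smallskip
\noindent\quad\emph{Step 1.} For $n\ge1$, Bouaziz's formula gives
$\Theta_{n,t}$, and we let $t$ tend to $0$. On the Levi subgroup, changing $t$
only multiplies the character by a smooth function, so the limit is immediate.
The resulting expression is a finite sum of geometric sequences in $n$.

\smallskip
\noindent\quad\emph{Step 2.} The sequence $(\Theta_{n,0})_{n\ge0}$ satisfies a
linear recurrence. A sum of geometric sequences with nonzero ratios that
satisfies this recurrence for $n\ge1$ also satisfies it for $n=0$. So the
expression of Step 1 remains valid at $n=0$.

\smallskip
These steps are Sections \ref{srec} and \ref{send}. They replace Sections 11--13
of \cite{Duc02}. There, Step 1 is done by recomputing induced characters and
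induced orbit measures point by point. Step 2 is done by constructing a
translation functor for nonconnected groups, finding its effect on the local
expression of a character, and checking that it respects Duflo's homological
normalization of intertwining operators. We never project onto an infinitesimal
character, so none of this is needed.

The parameters, the two directions of deformation and the statement are
Ducloux's. The elementary lemmas of Parts I and II and the orbit count of Section
\ref{sformula} are close to arguments of his; we prove them here and quote none
of his lemmas. Coherent continuation is due to Schmid \cite{Sc77} and Zuckerman
\cite{Zu77}, and its realization by Euler characteristics of cohomological
induction is classical \cite[ch.~7]{Vo81}. It is used to extend orbit formulas
in \cite{HO20}, for instance. For homological constructions on nonconnected
groups see \cite{Bo84,KV95,ALTV}, and for a recent account of the work of Duflo
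and Bouaziz see \cite{KM26}. Our recurrence comes from the familiar Koszul
relation among line bundles on a projective space. The contribution of this
paper is to use it in place of the translation functor.

\begin{notation}
(a) We write $G_0$ for the identity component, and $G(x)$, $\fg(x)$ for the
stabilizer of an object $x$ and its Lie algebra. The endomorphism induced by $u$
on $W$ is $u_W$, and $\Ad$ is often omitted. Induction is unitary. The Fourier
transform of a measure on $\fg^*$ is $\hb(X)=\int\me^{il(X)}d\beta(l)$. Except
for nilpotent orbits, ``regular'' means regular semisimple.

(b) A Cartan subalgebra is written $\fh=\ft\oplus\fa$ (elliptic and hyperbolic
parts), and $\fh_{(\R)}=i\ft\oplus\fa$. We identify $\fg^*$ with $\fg$ by a
$G$-invariant form $\langle\,,\rangle$ that is positive definite on every
$\fh_{(\R)}$. The set of roots of $\fh_\C$ in $\mathfrak s_\C$ is
$R(\mathfrak s)$, and $H_\alpha$ is the coroot of $\alpha$. A root is
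\emph{positive for} $(l_1,\dots,l_k)$, where $l_j\in\fh_{(\R)}^*$, if the numbers
$l_j(H_\alpha)$ are not all zero and the first nonzero one is positive.
\end{notation}

\part{The linear forms}

\section{The parameters $\lt$ and their deformation}

\begin{definition}\label{param}
(a) A \emph{parameter} of $\fg$ is a pair $\lt=(\lambda,\cF)$. Here
$\lambda\in\fg^*$ is semisimple, and $\cF\subset\fh^*_{(\R)}$ is a chamber for
the imaginary roots of $\fg(\lambda)$ relative to a Cartan subalgebra $\fh$ of
$\fg(\lambda)$. We write $\lambda=\mu+\nu$ with $\mu\in\ft^*$, $\nu\in\fa^*$. The
set $\greg$ consists of the parameters for which none of the $\cF$-simple
imaginary roots of $\fg(\lambda)$ is compact.

(b) Let $\rho_\cF\in i\ft^*$ be half the sum of the $\cF$-positive imaginary
roots of $\fg(\lambda)$. The algebra $\fl=\fg(\lambda)(i\rho_\cF)$ has no
imaginary root. The chambers of the restricted root system of $(\fl,\fa)$ are
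called the \emph{chambers of $\lt$}, and their number is $w(\lt)$. Fix one,
$\ap$. It defines a conjugation-stable positive system $R^+(\fl)$, with half sum
$\eta\in\fa^*$.

(c) Fix $\epsilon>0$ with the following property: for $0<t\le\epsilon$, an
element of the finite group generated by the Weyl groups of $(G,\fh)$ and
$(\fg_\C,\fh_\C)$ that fixes $\nu+t\eta$ also fixes $\nu$. Put
$\fm=\fg(\nu)(\eta)$. Let $\fu\subset\fg$ be the subalgebra whose roots satisfy
$(\nu+\epsilon\eta)(H_\alpha)>0$.

(d) No root of $\fl$ is orthogonal to $\eta$. So the roots of $\fm$ that are
positive for $(i\mu,\rho_\cF)$ form a positive system $R^+(\fm)$. Let $\fn$ be
the sum of their root spaces and $\rho$ their half sum. Since $R^+(\fm)$ is
stable under $\alpha\mapsto-\bar\alpha$, the algebra $\fm$ has no real root and
$\rho\in i\ft^*$. Put
\[
f_{s,t}=\lambda-2is\rho+t\eta,\qquad \lambda_+=f_{1,\epsilon},\qquad
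H=G(\lambda_+).
\]
\end{definition}

\begin{lemma}\label{deform}
Let $s>0$ and $0<t\le\epsilon$.

{\rm(a)} The form $f_{s,t}$ is regular. Its hyperbolic part has centralizer
$\fm$ and is positive on the roots of $\fu$. One has $if_{s,t}(H_\alpha)>0$ for
$\alpha\in R^+(\fm)$.

{\rm(b)} $G(f_{s,t})=H$, and $H$ is the stabilizer of $(\lt,\ap)$.

{\rm(c)} $G_0(\lt)$ is transitive on the chambers of $\lt$, and the stabilizer
of each is the centralizer of $\fh$ in $G_0$.
\end{lemma}

\begin{proof}[Proof of the lemma]
(a) Apply the condition on $\epsilon$ to reflections. It shows that
$(\nu+t\eta)(H_\alpha)$ vanishes only for $\alpha\in R(\fm)$, and so has a sign
independent of $t$. For $\alpha\in R^+(\fm)$ we have
$if_{s,t}(H_\alpha)=i\mu(H_\alpha)+2s\rho(H_\alpha)>0$.

(b) An element fixing $f_{s,t}$ normalizes $\fh$ and fixes $\nu+t\eta$, hence
$\nu$ and $\eta$. By (a) it preserves $R^+(\fm)$, so it fixes $\rho$ and then
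$\mu$. The $\cF$-positive imaginary roots of $\fg(\lambda)$ are those lying in
$R^+(\fm)$, so it preserves $\cF$. Finally it preserves $\ap$, which is the
chamber containing $\eta$. Conversely, $f_{s,t}$ is built from $(\lt,\ap)$.

(c) The centralizer of $\fa$ in $\fl$ is $\fh$. So the restricted Weyl group of
$(\fl,\fa)$ has representatives that normalize $\fh$ and lie in the connected
subgroup with Lie algebra $\fl$. They fix $\lambda$ and $\rho_\cF$, hence $\lt$.
This gives transitivity. By (b) the stabilizer of $\ap$ is $G_0(\lambda_+)$,
which is the centralizer of $\fh$ because $\lambda_+$ is regular.
\end{proof}

We put $M=H\,G(\nu+\epsilon\eta)_0$ (the group $M'$ of \cite{Duc02}) and
$U=\exp\fu$. Choose a Cartan decomposition $G=K\exp\fp$ with $\ft\subset\fk$ and
$\fa\subset\fp$. Write $H_K$, $K_M$, $K_{M_0}$ for the intersections of $K$ with
$H$, $M$, $M_0$, and put $T_0=\exp\ft$. Then $H=H_K\exp\fa$ and $G=KMU$. As $\fm$
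has no real root, $T_0$ is a maximal torus of $K_{M_0}$. The group $H\cap M_0$
centralizes $\fh$, so $H_K\cap M_0=T_0$ and
\begin{equation}\label{components}
H_K/T_0\simeq K_M/K_{M_0}.
\end{equation}

\section{The measures $\beta_{G\cdot\lt}$}

\begin{definition}
The Liouville measure of a coadjoint orbit $\Omega$ is $\beta_\Omega$. Given a
parameter $\lt$, let $\cF_\fh$ be the set of $f\in\fh^*$ whose elliptic part
$\mu'$ satisfies $i\mu'\in\cF$. For $\lt\in\greg$ put
\[
\beta_{G_0\cdot\lt}=\sum_\omega\beta_{G_0\cdot(\lambda+\omega)},\qquad
\beta_{G\cdot\lt}=\sum_{\widetilde\Omega\in G_0\backslash G\cdot\lt}
\beta_{\widetilde\Omega}.
\]
Here $\omega$ runs over the regular nilpotent $G_0(\lambda)$-orbits in
$\fg(\lambda)^*$ that lie in the closure of $G_0(\lambda)\cdot\cF_\fh$. For
$\lt\notin\greg$ both measures are defined to be $0$.
\end{definition}

\begin{proposition}[Harish-Chandra, Rossmann]\label{limits}
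Let $C$ be a connected component of the regular set of $\fh^*$.

{\rm(a)} The map $f\mapsto\hb_{G_0\cdot f}$ on $C$ extends to a weakly continuous
map $b_C$ from $\overline C$ to the tempered generalized functions on $\fg$. Each
$b_C(f)$ is locally integrable, and analytic on the regular set.

{\rm(b)} For each regular $X\in\fg$ there are finitely many $A_j\in\C$ and
$Y_j\in\fh_\C$ such that $b_C(f)(X)=\sum_jA_j\me^{if(Y_j)}$ for all
$f\in\overline C$.

{\rm(c)} If $\lt=(\lambda,\cF)$ is a parameter with $\lambda\in\overline C$ and
$C\subset\cF_\fh$, then $b_C(\lambda)=\hb_{G_0\cdot\lt}$.
\end{proposition}

\begin{proof}[Proof of the proposition]
(a) For a Schwartz function $\varphi$, the function
$f\mapsto\beta_{G_0\cdot f}(\varphi)$ is, up to a constant on $C$,
Harish-Chandra's invariant integral. It extends continuously to $\overline C$
\cite[th.~23 p.~50]{Va77}. The $b_C(f)$ are invariant eigendistributions, so the
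regularity theorem \cite[th.~28 p.~95]{Va77} applies.

(b) Let $\Gamma$ be a component of the regular set of a Cartan subalgebra $\fj$.
By \cite[th.~4 p.~108]{Va77}, for $f\in C$ and $X\in\Gamma$,
\[
\textstyle\prod_{\alpha>0}\alpha(X)\;\hb_{G_0\cdot f}(X)=\sum_yA_y\me^{if(yX)}.
\]
Here $y$ runs over the isomorphisms $\fj_\C\to\fh_\C$ induced by inner
automorphisms of $\fg_\C$, and $A_y$ depends only on $C$ and $\Gamma$. The right
side converges locally uniformly in $X$ when $f$ tends to a point of
$\overline C$.

(c) This is Rossmann's limit theorem \cite[pp.~216--217]{Ro82}.
\end{proof}

\section{Fixed points of an elliptic element}

Let $e\in G$ be elliptic. The group $G(e)$ satisfies the hypothesis of the
introduction, and $\fg(e)^*$ is identified with the space of $e$-fixed forms. The
centralizer $\fj$ in $\fg$ of a Cartan subalgebra of $\fg(e)$ is a Cartan
subalgebra of $\fg$ \cite[lem.~1.4.1]{Bo87}. The numbers
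\[
d_e=\tfrac12\dim(1-e)(\fg/\fj),\qquad D_e=\det(1-e)_{(1-e)(\fg/\fj)}>0
\]
do not depend on the choice made. If $e$ normalizes $\fl$, then $d^\fl_e$ denotes
the number $d_e$ formed in $\fl$.

\begin{lemma}\label{fixed}
{\rm(a)} Suppose $e\in H$. Then $\fh(e)$ is a Cartan subalgebra of $\fg(e)$ with
centralizer $\fh$. The $f_{s,t}$ with $s>0$ and $0<t\le\epsilon$ lie in one
component $C$ of the regular set of $\fh(e)^*$. The form $\rho_\cF$ lies in a
chamber $\cF[e]$ for the imaginary roots of $(\fg(e)(\lambda),\fh(e))$, and
$C\subset\cF[e]_{\fh(e)}$.

{\rm(b)} For any $e$, the set $\Omega^e=G\cdot\lambda_+\cap\fg(e)^*$ meets each
Cartan subalgebra of $\fg(e)$ in a finite set. It is a finite union of
$G(e)_0$-orbits.
\end{lemma}

\begin{proof}[Proof of the lemma]
(a) The $f_{s,t}$ form a connected set of $e$-fixed forms with centralizer $\fh$.
This gives the first two assertions. An imaginary root $\alpha'$ of
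$(\fg(e)(\lambda),\fh(e))$ is the restriction of some
$\alpha\in R(\fg(\lambda))$, and $\langle l,\alpha'\rangle=\langle
l,\alpha\rangle$ for every $e$-fixed $l$. Taking $l=\eta$ gives
$\alpha\in R(\fm)$. Since $\mu(H_\alpha)=0$, the number
$\langle\rho_\cF,\alpha'\rangle$ is nonzero and has the sign of
$2s\langle\rho,\alpha\rangle=\langle if_{s,t},\alpha'\rangle$.

(b) A semisimple $G$-orbit meets a Cartan subalgebra of $\fg$ in a finite set,
and $\fg(e)$ has finitely many classes of Cartan subalgebras.
\end{proof}

When $e$ fixes $\lt$ and one of its chambers, we say that $\lt[e]$ \emph{exists}
and put $\lt[e]=(\lambda,\cF[e])$. This is a parameter of $\fg(e)$, and it does
not depend on the chamber.

\part{The projective representations}

\section{Reminders on the metaplectic group}

Let $(W,B)$ be a real symplectic space and $DL(W)$ the double cover of $SL(W)$,
connected if $W\neq0$. The inverse image of $Sp(W)$ is $Mp(W)$. A function on a
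double cover is \emph{genuine} if it is odd under the kernel.

\begin{definition}
Let $\hat x\in Mp(W)$ lie above an elliptic element $x$.

(a) If $W\ne0$, write $\hat x=\exp E$, where $EP_k=\gamma_kQ_k$ and
$EQ_k=-\gamma_kP_k$ in a symplectic basis $(P_k,Q_k)$. Put
\[
o_B(\hat x)=\prod_{\gamma_k\in2\pi\Z}(-1)^{\gamma_k/2\pi}
\prod_{\gamma_k\notin2\pi\Z}\sg\sin(\gamma_k/2).
\]
This genuine sign compares two orientations of $(1-x)W$: the one defined by $B$,
and the one that Duflo and Vergne \cite{DV93} attach to $\hat x\in DL(W)$
independently of $B$. If $W=0$, then $o_B$ is the nontrivial character of
$Mp(W)$.

(b) For a Lagrangian $\cL\subset W_\C$, Duflo \cite[ch.~I]{Df82} defines a
genuine character $\rho_\cL$ of the stabilizer of $\cL$ in $Mp(W)$, with
differential $\frac12\tr_\cL$. We put $\sigma_\cL=\rho_\cL/|\rho_\cL|$. If
$x\cL=\cL$, let $q_\cL(x)$ be the number of negative squares of the Hermitian
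form $iB(v,\bar v')$ on $(1-x)\cL$. By \cite[p.~102]{DHV84}, the number
\begin{equation}\label{Phi}
\Phi(\hat x)=(-1)^{q_\cL(x)}\rho_\cL(\hat x)\,
\big(\det(1-x)_{(1-x)\cL}\big)^{-1}
\end{equation}
does not depend on the $x$-stable Lagrangian $\cL$.
\end{definition}

The first formula below goes back to Vergne \cite[p.~289]{Ve94}.

\begin{lemma}\label{meta}
Put $2d=\dim(1-x)W$. Let $\me^{i\theta_k}$, with $-2\pi<\theta_k\le0$, be the
eigenvalues of $x$ on a stable Lagrangian $\cL$. Then
\begin{align}
\Phi(\hat x)&=o_B(\hat x)\,i^{-d}\,|\det(1-x)_{(1-x)W}|^{-1/2},\label{Phi2}\\
o_B(\hat x)\,\rho_\cL(\hat x)&=(-1)^{q_\cL(x)}\textstyle\prod_k
\me^{i\theta_k/2}.\label{rho}
\end{align}
Moreover $o_B(\hat x)$, $q_\cL(x)$ and $\rho_\cL(\hat x)$ are constant along a
continuous path of $x$-invariant symplectic forms for which $\cL$ is Lagrangian.
\end{lemma}

\begin{proof}[Proof of the lemma]
The case $W=0$ is clear. Otherwise, apply \eqref{Phi} to the span of the
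$P_k+iQ_k$. On it the Hermitian form is positive, and $E$ has eigenvalues
$-i\gamma_k$. So $\Phi(\hat x)$ is the product of the $(-1)^{\gamma_k/2\pi}$ for
$\gamma_k\in2\pi\Z$ and of the $(2i\sin(\gamma_k/2))^{-1}$ for the other $k$.
This is \eqref{Phi2}.

For general $\cL$ we have $W_\C/\cL\simeq\cL^*$, and
$1-\me^{i\theta}=i\me^{i\theta/2}|1-\me^{i\theta}|$ for $-2\pi<\theta<0$. So
\eqref{rho} follows by comparing \eqref{Phi} with \eqref{Phi2}.

Along a path, $B$ stays nondegenerate on $(1-x)W$, so $o_B(\hat x)$ is constant.
The Hermitian form on $(1-x)\cL$ has the fixed kernel
$(1-x)(\cL\cap\overline\cL)$, so its signature is constant. Now use \eqref{rho}.
\end{proof}

\section{The parameters $\tau_+$ and $\tau$}

From now on $\lt\in\greg$ and $\ap$ are fixed. For $f\in\fh^*$, the form
$B_f=f([\cdot,\cdot])$ pairs $\fg_\C^\alpha$ only with $\fg_\C^{-\alpha}$, and
this pairing is nonzero exactly when $f(H_\alpha)\ne0$.

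\begin{definition}\label{tau}
(a) Let $\widetilde H$ be the pullback of $DL(\fg/\fh)$ to $H$. We fix a genuine
irreducible unitary representation $\tau_+$ of $\widetilde H$ on which $\fh$ acts
by $i\lambda$. It is finite-dimensional. On $\fg/\fh$ we use the form
$B_{\lambda_+}$, and write $o_+$ for its sign.

(b) Let $\rho_\can\in i\ft^*$ be half the sum of the roots of $\fg(\nu)$ that are
positive for $(i\mu,\rho_\cF)$. They are the roots of the nilradical of a
parabolic subalgebra with Levi factor $\fl_\C$. So $\rho_\can$ is positive on
them and zero on $R(\fl)$ \cite[cor.~4.69]{KV95}. Hence
$\lambda_\can=\lambda-2i\rho_\can$ has centralizer $\fl$. It is fixed by
$G(\lt)$. On $\fg/\fl$ we use the form $B_{\lambda_\can}$, and write $o_\can$ for
its sign.

(c) Let $\cL_\can$ be the sum of the root spaces of the roots positive for
$(\nu,i\mu,\rho_\cF)$, and $\fv$ the sum of those of $R^+(\fl)$. Then $\cL_\can$
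and $\cL_+=\cL_\can\oplus\fv$ are Lagrangians of $(\fg/\fl)_\C$ and
$(\fg/\fh)_\C$. Define a genuine representation $\tau$ of the pullback of
$DL(\fg/\fl)$ to $G(\lt)$ by
\[
\sigma_{\cL_\can}\,\tau=\Ind_H^{G(\lt)}(\sigma_{\cL_+}\,\tau_+).
\]

(d) For elliptic $x$ in $H$, respectively in $G(\lt)$, put
\[
c_+(x)=i^{-d_x}\,o_+(\hat x)\tr\tau_+(\hat x),\qquad
c(x)=i^{-(d_x-d_x^\fl)}\,o_\can(\hat x)\tr\tau(\hat x).
\]
These are class functions, independent of the lifts $\hat x$.
\end{definition}

\begin{lemma}\label{signs}
{\rm(a)} The sign $o_+$ and the character $\sigma_{\fn\oplus\fu_\C}$ of
$\widetilde H$ do not change if $B_{\lambda_+}$ is replaced by $B_{f_{s,t}}$,
where $s>0$ and $0<t\le\epsilon$.

{\rm(b)} For elliptic $x\in G(\lt)$ one has $c(x)=\sum_yc_+(y^{-1}xy)$, where $y$
runs over the classes in $G(\lt)/H$ with $y^{-1}xy\in H$.
\end{lemma}

\begin{proof}[Proof of the lemma]
(a) Lemma \ref{meta} gives this on elliptic elements. A character of
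$\widetilde H$ is determined by these values and its differential, since
$H=H_K\exp\fa$.

(b) Let $x\in H$ be elliptic, and identify $\fg/\fl$ with $\fl^\perp$. Consider a
point $f\ne\lambda_\can$ of the segment from $\lambda_\can$ to $\lambda_+$. Its
hyperbolic part is nonzero on the roots outside $\fm$, and $if$ is positive on
$R^+(\fm)$. So $B_f$ is nondegenerate on $\fl^\perp$ along the whole segment. By
Lemma \ref{meta}, $q_{\cL_\can}(x)$ is the same at both ends. For
$B_{\lambda_+}$, the space $\fv=\bar\fv$ lies in the kernel of the Hermitian form
on $\cL_+$. Therefore $q_{\cL_+}(x)=q_{\cL_\can}(x)$.

In the product in \eqref{rho}, an eigenvalue $-1$ contributes $i^{-1}$, and a
pair of nonreal conjugate eigenvalues contributes $i^{-2}$. So $\fv$ contributes
$i^{-\dim(1-x)\fv}=i^{-d_x^\fl}$, and
\[
(o_+\sigma_{\cL_+})(x)=i^{-d_x^\fl}\,(o_\can\sigma_{\cL_\can})(x).
\]
Thus $c_+(x)=\zeta(x)\tr(\sigma_{\cL_+}\tau_+)(x)$, where
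$\zeta(x)=i^{-(d_x-d_x^\fl)}(o_\can\sigma_{\cL_\can})(x)^{-1}$. The function
$\zeta$ is a class function on the elliptic elements of $G(\lt)$, and
$c=\zeta\tr(\sigma_{\cL_\can}\tau)$. So (b) is Frobenius's formula for an induced
character.
\end{proof}

\part{Construction of representations}

\section{Cohomological induction for $M$}

Put $\fb=\fh_\C\oplus\fn$ and $q=\dim(\fn\cap\fk_\C)$. The forgetful functor from
$(\fm_\C,K_M)$-modules to $(\fb,H_K)$-modules has a right adjoint: the production
functor followed by the Zuckerman functor \cite[ch.~II]{KV95}. Let $\cR^j$ be its
right derived functors, and $\cR_0^j$ their analogues for $M_0$. We include no
shift by $\bigwedge^{\mathrm{top}}\fn$. A finite-dimensional representation of
$H$ is regarded as a $(\fb,H_K)$-module on which $\fn$ acts by $0$.

Call $f\in\fh^*$ \emph{dominant} if $if(H_\alpha)$ is real and nonnegative for
all $\alpha\in R^+(\fm)$. The following facts concern only the connected group
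$M_0$.

\begin{proposition}[Knapp and Vogan]\label{KV}
Let $\C_\Lambda$ be a character of $\exp\fh$ with differential $\Lambda$.

{\rm(a)} The modules $\cR_0^j(\C_\Lambda)$ have finite length and vanish for
large $j$ \cite[5.25, 5.35, 7.207]{KV95}.

{\rm(b)} If $\Lambda=if+\rho$ with $f$ dominant, they vanish for $j\ne q$
\cite[5.35, 5.99]{KV95}.

{\rm(c)} In that case $\cX_f=\cR_0^q(\C_{if+\rho})$ is the Harish-Chandra module
of the unitary representation $T_f^{M_0}$ parabolically induced from the discrete
series, or limit of discrete series, given by $\fh$, $f$ and the imaginary roots
in $R^+(\fm)$. It is irreducible if no compact simple root of this imaginary
system is orthogonal to $f$ \cite[8.28, 11.180, 11.225]{KV95}.
\end{proposition}

The forms $f_{s,t}$ with $s\geq0$ are dominant and satisfy the condition in (c).
This is clear for $s>0$. For $s=0$, a simple imaginary root orthogonal to
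$\lambda$ is an $\cF$-simple imaginary root of $\fg(\lambda)$, and so is
noncompact.

The passage from $M_0$ to $M$ is formal. Part (c) of the next lemma is
\cite[prop.~8.11]{KV95}; we include its proof to show that nothing is required of
the components of $M$.

\begin{lemma}\label{formal}
Let $V$ be a finite-dimensional $(\fb,H_K)$-module.

{\rm(a)} The restriction of $\cR^j(V)$ to $(\fm_\C,K_{M_0})$ is $\cR_0^j(V)$. In
particular it has finite length and vanishes for large $j$.

{\rm(b)} $\cR^j(V)\otimes F\simeq\cR^j(V\otimes F)$ for every finite-dimensional
representation $F$ of $M$.

{\rm(c)} Suppose that $\fn$ acts on $V$ by $0$ and $\fh$ by $if+\rho$, with $f$
dominant. For every $(\fm_\C,K_M)$-module $\cX$ of finite length,
\[
\Hom_{\fm,K_M}(\cX,\cR^q(V))\simeq\Hom_{\fh,H_K}(H_q(\fn,\cX),V).
\]
The same holds for $M_0$.
\end{lemma}

\begin{proof}[Proof of the lemma]
(a) By \eqref{components}, the forgetful functor turns induction from $K_{M_0}$
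to $K_M$ into induction from $T_0$ to $H_K$. Passing to right adjoints gives the
case $j=0$. Restriction from $H_K$ to $T_0$ is exact and has an exact left
adjoint, so it preserves injective resolutions. This gives all $j$. The last
assertion follows from Proposition \ref{KV}(a) and long exact sequences.

(b) The argument is the same. The forgetful functor commutes with
$\otimes F^*$, which is exact and left adjoint to the exact functor $\otimes F$.

(c) Adjunction and the Hochschild--Serre construction give two spectral
sequences, both converging to $\Ext^{r+j}_{\fb,H_K}(\cX,V)$. Their $E_2$ terms
are
\[
\Ext^r_{\fm,K_M}(\cX,\cR^j(V))\qquad\text{and}\qquad
\Ext^r_{\fh,H_K}(H_j(\fn,\cX),V).
\]
By (a) and Proposition \ref{KV}(b), the first shows that the limit vanishes in
degrees less than $q$ and equals $\Hom_{\fm,K_M}(\cX,\cR^q(V))$ in degree $q$.

By the Casselman--Osborne theorem \cite[7.56]{KV95}, an ideal of finite
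codimension in $U(\fh_\C)$ kills $H_j(\fn,\cX)$. Row $j$ of the second sequence
vanishes unless $if+\rho$ is a weight of this space. Suppose that $j$ is the
least degree in which this weight occurs. For $M_0$ and $V=\C_{if+\rho}$, the
term $E_2^{0,j}$ is then nonzero and survives, so $j\ge q$. Hence, for $M$ as
well as $M_0$, the rows below $q$ vanish, and the limit in degree $q$ is
$E_2^{0,q}$.
\end{proof}

\section{The representations $T_{\lt,\ap,\tau_+}$}

Put $E_f(\cX)=\Hom_\fh(H_q(\fn,\cX),\C_{if+\rho})$. If $H$ fixes $f$ and $\cX$ is
an $(\fm_\C,K_M)$-module, then $H$ acts on this space.

\begin{proposition}\label{piV}
Let $f=f_{s,t}$ with $s\ge0$. Let $V$ be an irreducible finite-dimensional
representation of $H$ on which $\fh$ acts by $if+\rho$. Up to isomorphism,
$\cR^q(V)$ is the only $(\fm_\C,K_M)$-module $\cX$ such that

{\rm(i)} its restriction to $M_0$ is a finite multiple of $\cX_f$;

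{\rm(ii)} $E_f(\cX)\simeq V^*$ as a representation of $H$.

\noindent It is the Harish-Chandra module of an irreducible unitary
representation $\pi(V)$ of $M$.
\end{proposition}

\begin{proof}[Proof of the proposition]
Lemma \ref{formal}(c) for $M_0$ and Schur's lemma give $\dim E_f(\cX_f)=1$. So,
under (i), $\dim E_f(\cX)$ is the multiplicity of $\cX_f$ in $\cX$.

By Lemma \ref{formal}(a), $\cR^q(V)$ satisfies (i) with multiplicity $\dim V$.
Its identity map gives, by Lemma \ref{formal}(c), a nonzero $H$-map
$V^*\to E_f(\cR^q(V))$. This map is injective because $V$ is irreducible, and
then bijective by dimension. So (ii) holds.

Let $\cX$ satisfy (i) and (ii). A nonzero proper quotient of $\cX$ would give a
nonzero proper subrepresentation of $V^*$, so $\cX$ is irreducible. This applies
in particular to $\cR^q(V)$. Lemma \ref{formal}(c) provides a nonzero map
$\cX\to\cR^q(V)$, which must be an isomorphism. Finally, $\cR^q(V)$ embeds in the
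module induced from its restriction to $M_0$, which is unitary.
\end{proof}

\begin{definition}\label{defT}
The product $V_+=\sigma_{\fn\oplus\fu_\C}\,\tau_+$ is an irreducible
representation of $H$ on which $\fh$ acts by $i\lambda+\rho$. We put
\[
T=T_{\lt,\ap,\tau_+}=\Ind_{MU}^G(\pi(V_+)\otimes1).
\]
\end{definition}

\begin{remark}\label{same}
This is the representation of \cite[\S8]{Duc02}. For regular $\lambda$ it is
Duflo's representation $T_{\lambda,\tau_+}$ \cite[ch.~III]{Df82}. Indeed, both
authors induce from $MU$ a representation written
$\tau_M\otimes S\,T_\lambda^{M_0}$. The operators $S(\hat x)$ are normalized to
act on the line $E_\lambda(\cX_\lambda)$ by $\rho_\fn(\hat x)^{-1}$, where $\fn$
is regarded as a Lagrangian of $(\fm/\fh)_\C$. (They use smooth vectors, which
have the same homology \cite[lem.~4 p.~165]{Df82}.) So their representation
satisfies (i) and (ii) with $V=\rho_\fn\tau_M=\sigma_\fn\tau_M$.

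The factor $\tau_M$ is defined by
$\delta^{\fm/\fh}\tau_M=\delta^{\fg/\fh}\tau_+$. Here $\delta(\hat x)$ is the
value of $\sigma_\cL$ at the elliptic part of $\hat x$, for any stable $\cL$ on
which the Hermitian form is nonnegative. Let $\cL'$ be any Lagrangian of
$(\fm/\fh)_\C$ stable under an elliptic $x\in H$. The space $\fu_\C$ lies in the
kernel of the Hermitian form on $\cL'\oplus\fu_\C$. So \eqref{rho} shows that the
ratio $\sigma_{\cL'\oplus\fu_\C}/\sigma_{\cL'}$ above $x$ does not depend on
$\cL'$. Comparing a nonnegative $\cL'$ with $\cL'=\fn$ gives
$\sigma_\fn\tau_M=V_+$ on elliptic elements. Both sides are $\me^{i\nu}$ on
$\exp\fa$, so they are equal.
\end{remark}

\part{Characters of the representations}

In this part $e$ is an elliptic element of $G$.

\section{The character formula}\label{sformula}

\begin{definition}\label{descent}
Let $\varepsilon_e$ be the least $\theta\in\left]0,2\pi\right]$ such that
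$\me^{i\theta}$ is an eigenvalue of $\Ad e$. Let $\cV_e$ be the set of
$X\in\fg(e)$ such that every eigenvalue $z$ of $\ad_\fg X$ satisfies
$|\operatorname{Im}z|<\varepsilon_e$. On $\cV_e$ put
\[
k_e(X)=\left(\det\Big(\frac{\me^{\ad X/2}-\me^{-\ad X/2}}{\ad X}\Big)_{\fg(e)}
\;\frac{\det(1-e\exp X)_{\fg/\fg(e)}}{\det(1-e)_{\fg/\fg(e)}}\right)^{1/2}.
\]
The map $(g,X)\mapsto g\,e\exp(X)\,g^{-1}$ is a submersion of $G\times\cV_e$ into
$G$. So an invariant generalized function $\Theta$ on $G$ defines a generalized
function $\Theta_e(X)=k_e(X)\,\Theta(e\exp X)$ on $\cV_e$. The map
$\Theta\mapsto\Theta_e$ is weakly continuous, and
$(a\Theta)_e=a(e\exp\cdot)\,\Theta_e$ for every smooth class function $a$.
\end{definition}

\begin{theorem}[Ducloux]\label{main}
Let $\lt\in\greg$, and let $\ap$, $\tau_+$, $\tau$, $T$ be as in Definitions
\ref{param}, \ref{tau} and \ref{defT}. On $\cV_e$,
\begin{align}
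(\tr T)_e&=D_e^{-1/2}\sum_{\kappa\in G(e)\backslash\gereg}\frac1{w(\kappa)}
\Bigg(\sum_{\substack{g\lt\in G\cdot\lt\\ (g\lt)[e]\text{ exists, }=\kappa}}
c(g^{-1}eg)\Bigg)\hb_{G(e)\cdot\kappa}\label{F}\\
&=D_e^{-1/2}\sum_{\kappa\in G(e)\backslash\gereg}\frac1{w(\kappa)}
\Bigg(\sum_{\substack{g\lambda_+\in\Omega^e\\ (g\lt)[e]=\kappa}}
c_+(g^{-1}eg)\Bigg)\hb_{G(e)\cdot\kappa}.\label{Fplus}
\end{align}
All these sums have finitely many nonzero terms. If $e$ fixes $g\lt$ and
$c(g^{-1}eg)\ne0$, then $(g\lt)[e]$ exists. In particular
\[
(\tr T)_1=\dim\tau_+\cdot\hb_{G\cdot\lt}\quad\text{on }\cV_1 .
\]
\end{theorem}

The $\Theta_e$ determine $\Theta$ \cite[lem.~8.1.1]{Bo87}. So \eqref{F} shows
that $T$ depends only on $(\lt,\tau)$, which justifies the notation
$T^G_{\lt,\tau}$ of \cite{Duc02}.

As in \cite{Duc02}, the starting point is the regular case.

\begin{proposition}[Bouaziz {\cite[th.~5.5.3]{Bo87}}]\label{bouaziz}
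Let $f\in\fg^*$ be regular. Let $\tau'$ be a genuine irreducible unitary
representation of the metaplectic cover of $G(f)$ on which $\fg(f)$ acts by $if$.
On $\cV_e$,
\[
(\tr T_{f,\tau'})_e=\sum_{gf\in G(e)_0\backslash(G\cdot f\cap\fg(e)^*)}
(\Phi\tr\tau')(g^{-1}eg)\;\hb_{G(e)_0\cdot gf},
\]
where $\Phi$ is relative to $(\fg/\fg(f),B_f)$.
\end{proposition}

\begin{proof}[Beginning of the proof of the theorem]
\renewcommand{\qedsymbol}{\dots}
Choose $\mathcal S\subset G$ so that the $g\lambda_+$, $g\in\mathcal S$,
represent the $G(e)_0$-orbits in $\Omega^e$. Equivalently, $\mathcal S$
represents the double cosets $G(e)_0gH$ with $g^{-1}eg\in H$. It is finite by
Lemma \ref{fixed}(b). We show that it suffices to prove
\begin{equation}\label{F0}
(\tr T)_e=D_e^{-1/2}\sum_{g\in\mathcal S}c_+(g^{-1}eg)\;
\hb_{G(e)_0\cdot(g\lt)[e]}.
\end{equation}

The map $p:g\lambda_+\mapsto(g\lt)[e]$ on $\Omega^e$ is $G(e)$-equivariant, and
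the function $g\lambda_+\mapsto c_+(g^{-1}eg)$ is $G(e)$-invariant. The fibre
$p^{-1}(\kappa)$ consists of regular points of the Cartan subalgebra of $\kappa$,
so it is finite. The stabilizer in $G(e)_0$ of such a point is the centralizer of
that Cartan subalgebra. By Lemma \ref{deform}(c) applied to $G(e)$, it has index
$w(\kappa)$ in $G(e)_0(\kappa)$. So each $G(e)_0$-orbit above
$G(e)_0\cdot\kappa$ meets $p^{-1}(\kappa)$ in exactly $w(\kappa)$ points.

Hence the terms of \eqref{F0} that lie above $G(e)_0\cdot\kappa$ add up to
$D_e^{-1/2}m(\kappa)\,\hb_{G(e)_0\cdot\kappa}$, where $m(\kappa)$ is the inner
sum of \eqref{Fplus} divided by $w(\kappa)$. Since $m$ is $G(e)$-invariant,
collecting the $G(e)_0$-orbits into $G(e)$-orbits gives \eqref{Fplus}.

Now suppose that $e$ fixes $g\lt$. The points of $\Omega^e$ above $g\lt$ are the
$gy\lambda_+$ with $y\in G(\lt)/H$ and $y^{-1}g^{-1}egy\in H$. By Lemma
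\ref{deform} they correspond to the $e$-stable chambers of $g\lt$. By Lemma
\ref{signs}(b), the sum of the values of $c_+$ at these points is $c(g^{-1}eg)$.
This gives \eqref{F} and the assertion about existence.

For $e=1$ the inner sum of \eqref{Fplus} at $\kappa=\lt$ has
$|G(\lt)/H|=w(\lt)$ terms, each equal to $\dim\tau_+$. This gives the last
formula.
\end{proof}

\section{A recurrence between characters}\label{srec}

An $(\fm_\C,K_M)$-module of finite length has a character, which is a generalized
function on $M$. The character is additive in exact sequences, and tensoring with
a finite-dimensional representation $F$ multiplies it by $\tr F$ (see
\cite[8.1]{Wa88}). For a finite-dimensional $(\fb,H_K)$-module $V$ put
\[
\psi(V)=\sum_j(-1)^{j-q}\tr\cR^j(V).
\]
By the long exact sequence, $\psi$ is additive.

Let $F$ be a finite-dimensional representation of $M$. The filtration by the
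$\fn^kF$ is $H$-stable, and $\fn$ acts by $0$ on its quotients. So Lemma
\ref{formal}(b) gives, for every finite-dimensional representation $V$ of $H$,
\begin{equation}\label{coherent}
\tr F\cdot\psi(V)=\psi(V\otimes F|_H).
\end{equation}

\begin{definition}
(a) Let $\xi(h)=\det(\Ad h)_\fn$. This is a unitary character of $H$ with
differential $2\rho$.

(b) The form $\eta$ is fixed by $M$ and vanishes on $\fk$. So
$\chi_t(k\exp Y)=\me^{it\eta(Y)}$, for $k\in K_M$ and $Y\in\fm\cap\fp$, defines a
unitary character of $M$. It is trivial on elliptic elements.

(c) For integers $n\ge0$ and $0\le t\le\epsilon$, put
$V_{n,t}=V_+\otimes\xi^n\chi_t$. The algebra $\fh$ acts on it by
$if_{n,t}+\rho$. Put
\[
\Theta_{n,t}=\tr\Ind_{MU}^G(\pi(V_{n,t})\otimes1),\qquad\Theta_n=\Theta_{n,0}.
\]
Thus $\Theta_0=\tr T$.

(d) Put $F=\bigwedge^{\dim\fn}\fg_\C$ and $N=\dim F$. Let $a_k$ be the character
of the representation $\bigwedge^kF$ of $G$. Thus $a_0=1$.
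\end{definition}

\begin{proposition}\label{recurrence}
For every $n\ge0$,
\[
\lim_{t\to0^+}\Theta_{n,t}=\Theta_n\quad\text{weakly},\qquad\text{and}\qquad
\sum_{k=0}^N(-1)^ka_k\,\Theta_{n+k}=0 .
\]
\end{proposition}

\begin{proof}[Proof of the proposition]
For $\varphi\in C_c^\infty(G)$ define $\varphi^U\in C_c^\infty(M)$ by
\[
\varphi^U(m)=|\det(\Ad m)_\fu|^{1/2}\int_K\int_U\varphi(kmuk^{-1})\,du\,dk .
\]
Since $G=KMU$, the usual integration of the kernel along the diagonal
\cite[\S X.3]{Kn86} gives
$\tr\Ind_{MU}^G(\pi\otimes1)(\varphi)=\tr\pi(\varphi^U)$ for irreducible unitary
$\pi$, with suitable Haar measures. By Proposition \ref{KV}(b) and Lemma
\ref{formal}(a), $\tr\pi(V_{n,t})=\psi(V_{n,t})$. With \eqref{coherent} applied
to $\chi_t$, we obtain
\[
\Theta_{n,t}(\varphi)=\psi(V_{n,0})(\chi_t\,\varphi^U).
\]
The right side is continuous in $t$, which proves the first assertion.

Let $\fn^-$ be the sum of the negative root spaces of $\fm$. The group $H$ acts
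by $\xi^{-1}$ on the line $\bigwedge^{\dim\fn}\fn^-\subset F$. So $F\otimes\xi$
contains a nonzero $H$-fixed vector $v$. Exterior multiplication by $v$ gives an
exact sequence of representations of $H$,
\[
\textstyle 0\to\C\to F\otimes\xi\to\bigwedge^2F\otimes\xi^2\to\cdots\to
\bigwedge^NF\otimes\xi^N\to0 .
\]
Tensor it with $V_{n,0}$ and apply $\psi$. By \eqref{coherent},
\[
\sum_{k=0}^N(-1)^k\,a_k|_M\cdot\psi(V_{n+k,0})=0 .
\]
The group $U$ acts trivially on the quotients of the $M$-stable filtration of
$\bigwedge^kF$ by the $\fu^j\bigwedge^kF$. So $a_k(mu)=a_k(m)$, and since $a_k$
is a class function, $(a_k\varphi)^U=a_k|_M\cdot\varphi^U$. Evaluating the last
identity on $\varphi^U$ gives the recurrence.
\end{proof}

\begin{remark}
Let $G=SL(2,\R)$ and $\lambda=0$, with $\fh$ compact. Then $\Theta_n$, for
$n\ge1$, is the discrete series character with Harish-Chandra parameter $2n$. The
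proposition expresses a limit of discrete series as
$\Theta_0=(\tr\Ad)(\Theta_1-\Theta_2)+\Theta_3$.
\end{remark}

\section{Passage to the initial term}\label{send}

\begin{proof}[End of the proof of the theorem]
It remains to prove \eqref{F0}. For $g\in\mathcal S$ put $e_g=g^{-1}eg\in H$.

\smallskip
\emph{Step 1.} Let $n\ge1$ and $0<t\le\epsilon$. By Lemma \ref{deform}, the form
$f_{n,t}$ is regular, and the objects $H$, $M$, $U$, $\fn$ attached to it are
those attached to $(\lt,\ap)$. By Lemma \ref{signs}(a), the same is true of $o_+$
and $\sigma_{\fn\oplus\fu_\C}$. So $\Theta_{n,t}$ is the character of Duflo's
representation for the pair $(f_{n,t},\,\tau_+\xi^n\chi_t)$. Proposition
\ref{bouaziz}, formula \eqref{Phi2} and the equality $\chi_t(e_g)=1$ give
\[
(\Theta_{n,t})_e=D_e^{-1/2}\sum_{g\in\mathcal S}c_+(e_g)\,\xi(e_g)^n\;
\hb_{G(e)_0\cdot gf_{n,t}}.
\]

Apply Lemma \ref{fixed}(a) to $(g\lt,g\ap)$. The forms $gf_{s,t}$ with $s>0$ and
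$0<t\le\epsilon$ lie in a single component $C_g$ of the regular set of
$(g\fh)(e)^*$. So $gf_{n,0}\in\overline{C_g}$ for every $n\ge0$. Using
Proposition \ref{limits} for $G(e)$, we may therefore define locally integrable
functions
\[
Q_n=D_e^{-1/2}\sum_{g\in\mathcal S}c_+(e_g)\,\xi(e_g)^n\;b_{C_g}(gf_{n,0})
\qquad(n\ge0).
\]
Letting $t$ tend to $0$, Propositions \ref{recurrence} and \ref{limits}(a) give
\begin{equation}\label{positive}
(\Theta_n)_e=Q_n\quad\text{on }\cV_e,\qquad\text{for all }n\ge1 .
\end{equation}
By Proposition \ref{limits}(c) and Lemma \ref{fixed}(a), $Q_0$ is the right side
of \eqref{F0}. So we must extend \eqref{positive} to $n=0$.

\smallskip
\emph{Step 2.} The recurrence and \eqref{positive} give, for every $n\ge0$,
\begin{equation}\label{back}
(\Theta_n)_e=\sum_{k=1}^N(-1)^{k-1}a_k(e\exp\cdot)\,Q_{n+k}.
\end{equation}
Fix $X\in\cV_e$ regular in $\fg(e)$, and put
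\[
u_n=\sum_{k=0}^N(-1)^ka_k(e\exp X)\,Q_{n+k}(X)\qquad(n\ge0).
\]
The $Q_n$ are continuous at $X$, so \eqref{positive} and \eqref{back} show that
$u_n=0$ for $n\ge1$.

On the other hand, $f_{n,0}$ is an affine function of $n$. By Proposition
\ref{limits}(b), the sequence $(Q_n(X))_{n\ge0}$ is a finite linear combination
of geometric sequences with nonzero ratios. The same is then true of
$(u_n)_{n\ge0}$. Write $u_n=\sum_jA_jz_j^n$ with the $z_j$ distinct and nonzero.
Since $u_n=0$ for $n\ge1$, Vandermonde's determinant gives $A_jz_j=0$ for all
$j$. Hence $u_0=0$.

Thus, for $n=0$, the right side of \eqref{back} equals $Q_0$ at every regular
point of $\cV_e$. Both are locally integrable functions, and the regular set has
negligible complement. Therefore $(\tr T)_e=(\Theta_0)_e=Q_0$, which is
\eqref{F0}.
\end{proof}

\section*{Index of notation}
\addcontentsline{toc}{section}{Index of notation}

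\begin{tabular}{@{}ll}
\S1 & $\lt$, $\greg$, $\rho_\cF$, $\fl$, $\ap$, $w(\lt)$, $\eta$, $\epsilon$,
$\fm$, $\fu$, $\fn$, $\rho$, $f_{s,t}$, $\lambda_+$, $H$, $M$, $U$, $K$, $T_0$\\
\S2 & $\beta_\Omega$, $\cF_\fh$, $\beta_{G\cdot\lt}$, $b_C$\\
\S3 & $d_e$, $d_e^\fl$, $D_e$, $\Omega^e$, $\lt[e]$\\
\S4 & $o_B$, $\rho_\cL$, $\sigma_\cL$, $q_\cL$, $\Phi$\\
\S5 & $B_f$, $\tau_+$, $\tau$, $\lambda_\can$, $c_+$, $c$\\
\S\S6--7 & $\fb$, $q$, $\cR^j$, $\cX_f$, $E_f$, $\pi(V)$, $V_+$, $T$\\
\S8 & $\cV_e$, $k_e$, $\Theta_e$, $\mathcal S$\\
\S\S9--10 & $\psi$, $\xi$, $\chi_t$, $V_{n,t}$, $\Theta_{n,t}$, $\Theta_n$,
$a_k$, $N$, $Q_n$
\end{tabular}

\end{document}
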